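\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\newcommand{\res}{\mathbf{R}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\La}{\Lambda}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Optimal bounds for Tamagawa numbers]{Optimal lower bounds for Tamagawa numbers of certain algebraic tori over number fields}
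\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/K^+$ be a cyclic extension of prime degree $p$ of number fields containing $k$, and let $\T$ be the $k$-torus of elements of $K^\times$ whose norm to $K^+$ lies in $k^\times$. When $K/k$ is Galois and $\Gal(K/K^+)$ is central, we show that the possible Tamagawa numbers of $\T$ are exactly $p,1,p^{-1},p^{-2},\dots$, and we give a sharp lower bound in terms of the Zassenhaus filtration of a Sylow subgroup. For general $K/k$ we find the asymptotically optimal lower bound in terms of the degree.

In particular, Tamagawa numbers of Galois CM-fields are arbitrarily small, which answers a question of R\"ud. For $n$ a power of $2$, the smallest Tamagawa number of a CM-field of degree $2n$ is $2^{-(\sqrt{2/\pi}+o(1))n/\sqrt{\log_2 n}}$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ono \cite{Ono}, the Tamagawa number of a torus $\T$ over a number field $k$, with character lattice $\La$, is
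\begin{equation}\label{eq:ono}
\tau(\T)=\frac{|H^1(k,\La)|}{|\Sh^1(\T)|}.
\end{equation}
A small Tamagawa number therefore means a large failure of the Hasse principle. We study how small it can be for the tori attached to CM-fields. These are maximal tori of $\mathrm{GSp}_{2n}$, and their Tamagawa numbers enter the mass formula for abelian varieties over finite fields of \cite{AAGG} and the class number formula of \cite{GSY}.

R\"ud \cite{Rud} treated the wider class of tori attached to a Galois extension $K/k$ with a central subgroup $N$ of prime order $p$ in its Galois group $G$. He computed the numerator of (\ref{eq:ono}). His main theorem on the denominator concerns the cases where $G$ has cyclic $p$-Sylow subgroups, is abelian, or satisfies $N\not\subset[G,G]$. In all of them $\tau(\T)\in\{1,p\}$. For $p=2$, his computer search through groups of order at most $256$ found no denominator larger than $8$, and he raised the question whether $\tau(\T)$ can be arbitrarily small \cite[\S 7.1]{Rud}.

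Liang, Oki, Yang and Yu \cite{LOYY} (see also \cite{Oki}) later gave a cohomological formula for $\tau(\T)$ and realized every power of $2$ by a CM-\emph{algebra}. Their small values come from products of many quaternion fields, and they point out the difficulty of obtaining small values from a single field. To our knowledge, no CM-field with $\tau(\T)<1/4$ was known.

\subsection{Statement of the main results}

Let $K/K^+$ be cyclic of prime degree $p$ with group $N=\langle\iota\rangle$, let $n=[K^+:k]$, and let
\[\T=\{x\in\res_{K/k}\gm : N_{K/K^+}(x)\in\gm\}.\]
By the \emph{Galois case} we mean that $K/k$ is Galois and $N$ is central in $G=\Gal(K/k)$. We start from the following explicit form of \cite[Theorem 1.1]{LOYY}, proved in Corollary \ref{cor:galois}.

\begin{proposition}\label{prop:main}
In the Galois case, let $W$ be the subgroup generated by $G^p[G,G]$, the elements $g$ with $\iota\notin\langle g\rangle$, and the decomposition groups with non-cyclic $p$-Sylow subgroups. Then $\tau(\T)=p^{1-d}$, where $d=\dim_{\FF_p}G/W$.
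\end{proposition}

Let $G_p$ be a $p$-Sylow subgroup of $G$, and let $I$ be the augmentation ideal of $\FF_p[G_p]$. The \emph{depth} of $\iota$ is the largest $m$ with $\iota-1\in I^m$. It is the position of $\iota$ in the Zassenhaus filtration of $G_p$.

\begin{theorem}\label{thm:A}
Fix $k$ and $p$. In the Galois case the following hold.
\begin{itemize}
\item If $\iota$ has depth $m$, then $\tau(\T)\geq p^{1-m}$. Equality occurs whenever $m$ is a power of $p$. (Theorems \ref{thm:depth} and \ref{thm:division}.)
\item The set of values of $\tau(\T)$ is exactly $\{p^{1-d}:d\geq0\}$. For $d\geq1$, the value $p^{1-d}$ occurs with $[K:k]\leq p^{p^2d^2}$, and with $[K:k]\leq p^{d^2-d+1}$ if $d$ is a power of $p$. (Corollary \ref{cor:range}.)
\item If $\tau(\T)=p^{1-d}$ and $|G_p|=p^\ell$, then $\ell\geq 2d-1$. If all elements of $G_p\setminus W$ have order $pm$, as they do in our examples with $d\geq1$, then $\ell\geq d^{2-o(1)}$. (Propositions \ref{prop:linear} and \ref{prop:quadratic}.)
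\end{itemize}
For $k=\QQ$ and $p=2$, all the examples can be taken to be CM-fields.
\end{theorem}

Non-Galois fields have much smaller Tamagawa numbers relative to their degree, and for them we find the optimal bound. Let $w(r)$ be the largest coefficient of $(1+t+\dots+t^{p-1})^r$. By the local central limit theorem,
\[w(r)\sim\kappa_p\frac{p^r}{\sqrt r},\qquad \kappa_p=\sqrt{\frac{6}{\pi(p^2-1)}}.\]

\begin{theorem}\label{thm:B}
Fix $p$, and do not assume that $K/k$ is Galois.
\begin{itemize}
\item As $n\to\infty$ we have, uniformly in $k$ and $K$,
\[\tau(\T)\geq p^{-(\kappa_p+o(1))\,n/\sqrt{\log_p n}}.\]
(Theorem \ref{thm:formula} and Proposition \ref{prop:transitive}.)
\item The constant $\kappa_p$ is optimal. For all large $r$, every $k$, and every $d$ with $0\leq d\leq w(r)-r^2$, there is an example with $n=p^r$ and $\tau(\T)=p^{1-d}$. For $k=\QQ$ and $p=2$ it can be taken to be a CM-field. (Theorem \ref{thm:construction}.)
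\end{itemize}
\end{theorem}

The first item fails for algebras: the products in \cite{LOYY} have degree $2n$ and $\tau(\T)=2^{-n/4}$.

Several ideas come from group theory. Malestein and Putman \cite[Proposition 2.3]{MP} constructed $p$-groups of any rank in which every element outside the Frattini subgroup has a nontrivial central power; Scoppola \cite{Sco} had earlier studied a related condition. Their groups, whose orders are at least doubly exponential in the rank, would already suffice to prove that $\tau(\T)$ is arbitrarily small. We use a power map in the same way, but in much smaller groups. The groups in Theorem \ref{thm:B} are non-split versions of the transitive groups with many generators of Kov\'acs and Newman \cite{KN}. With a worse constant, the first item of Theorem \ref{thm:B} follows from Theorem \ref{thm:formula} and the bound of Lucchini, Sabatini and Spiga \cite{LSS} on abelian quotients of transitive groups. Since we need the exact constant, we include a proof, which refines the chain argument of \cite{KN}.

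Two points remain open. We do not know whether $\ell\geq d^{2-o(1)}$ holds for every Galois extension, and we prove the bound of Theorem \ref{thm:B} to be attained only along $n=p^r$.

\section{Preliminaries}

\subsection{Character lattices}

Let $K^\sharp$ be the Galois closure of $K/k$, let $G=\Gal(K^\sharp/k)$, and let $X=\Hom_k(K,K^\sharp)$. The group $G$ acts faithfully and transitively on $X$. The group $N$ acts freely on $X$ by precomposition, written $x\mapsto\iota x$, and the two actions commute. Put $Y=X/N$, and for $y\in Y$ let $[y]\in\ZZ[X]$ be the sum of the elements of $y$. Then
\[\La=\ZZ[X]\big/\langle [y]-[y'] : y,y'\in Y\rangle.\]
Writing $\nu$ for the common class of the $[y]$, we have an exact sequence
\begin{equation}\label{eq:ses}
0\to\ZZ\nu\to\La\to\La_1\to0,
\end{equation}
where $\La_1$ is the character lattice of $\T_1=\res_{K^+/k}\res^{(1)}_{K/K^+}\gm$.

By Tate--Nakayama duality, $\Sh^1(\T)$ is dual to $\Sh^2(\La)$, the group of classes in $H^2(G,\La)$ that vanish on every decomposition group. Shapiro's lemma gives $|H^1(G,\La_1)|=p$. Hasse's norm theorem for $K/K^+$ gives $\Sh^1(\T_1)=0$, hence $\Sh^2(\La_1)=0$.

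\subsection{Fields with a prescribed Galois group}

We use Shafarevich's theorem in the following form.

\begin{theorem}\label{thm:shaf}
For every number field $k$ and finite $p$-group $G$, there is a Galois extension $L/k$ with group $G$ in which the archimedean places split completely and all decomposition groups are cyclic.
\end{theorem}

This is \cite[Theorem 9.6.7]{NSW}, or \cite[Theorem 15]{SW}, applied to the trivial extension of $k$. That theorem realizes a cofinal family of finite quotients of free pro-$p$ groups, in such a way that the archimedean places split completely and each ramified prime has a cyclic, totally ramified completion. The properties we need pass to quotients.

\begin{lemma}\label{lem:realize}
Let a finite $p$-group $G$ act faithfully and transitively on a set $X$, and let $\iota\in G$ be central of order $p$. Over any $k$, the triple $(G,X,\iota)$ comes from fields $K\supset K^+$ for which all decomposition groups of $K^\sharp/k$ are cyclic. If $k=\QQ$ and $p=2$, then $K$ can be taken to be a CM-field with maximal totally real subfield $K^+$.
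\end{lemma}

\begin{proof}
Take $L$ as in Theorem \ref{thm:shaf}, and let $K$ and $K^+$ be the fixed fields of a point stabilizer $G_x$ and of $G_x\langle\iota\rangle$.

For the CM statement we first twist $L$, much as in \cite[Lemma 4.4]{Oki}. Let $\rho:\Gal(\overline\QQ/\QQ)\to G$ define $L$, and let $\Sigma$ consist of $2$ and the primes ramified in $L$. Choose a prime $q\notin\Sigma$ whose Frobenius in $L(\sqrt{-1},\sqrt l:l\in\Sigma)$ is complex conjugation. Then $q\equiv7\pmod 8$, and $q$ splits completely in $L$. By quadratic reciprocity every $l\in\Sigma$ splits in $\QQ(\sqrt{-q})$.

Let $\varepsilon$ be the character of $\QQ(\sqrt{-q})$, with values in $\langle\iota\rangle$. The homomorphism $\rho\varepsilon$ is onto, since $L$ is totally real. Its decomposition groups at $\Sigma$ are those of $\rho$, they equal $\langle\iota\rangle$ at $q$ and $\infty$, and it is unramified elsewhere. Use $\rho\varepsilon$ in place of $\rho$. Complex conjugation is now the central element $\iota\notin G_x$, so $K$ is a CM-field.
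\end{proof}

\section{Transfer maps and the Tamagawa number}

\subsection{Definition and properties}

A \emph{type} is a subset of $X$ that meets each $N$-orbit exactly once. For a CM-field these are the CM-types. We call $g\in G$ \emph{positive} if it stabilizes a type.

Fix a function $a:X\to\ZZ/p$ with $a(\iota x)=a(x)+1$. For a subgroup $D\leq G$ and an orbit $O$ of $D\times N$ on $X$, put
\[t_O(g)=\sum_{x\in O/N}\bigl(a(gx)-a(x)\bigr)\qquad(g\in D).\]
The summand depends only on the $N$-orbit of $x$. The map $t_O:D\to\ZZ/p$ is a homomorphism independent of $a$; it is a transfer map. Let $D^\circ=\bigcap_O\ker t_O$.

\begin{lemma}\label{lem:cyclic}
Let $D=\langle g\rangle$. Then $D^\circ=D$ if $g$ is positive, and $D^\circ=D^p$ otherwise.
\end{lemma}

\begin{proof}
If $|O/N|=r$, the sum telescopes and shows that $g^r$ acts on $O$ as $\iota^{t_O(g)}$. Hence $t_O(g)=0$ if and only if some $D$-orbit in $O$ meets each $N$-orbit of $O$ exactly once. This holds for all $O$ precisely when $g$ is positive.
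\end{proof}

\subsection{Application to Ono's formula}

Let $W$ be the subgroup of $G$ generated by $G^p[G,G]$ and the groups $D^\circ$, where $D$ runs over all decomposition groups. Put $d=\dim_{\FF_p}G/W$. Every cyclic subgroup is a decomposition group, so $W$ contains all positive elements. If all decomposition groups are cyclic, then by Lemma \ref{lem:cyclic} it is generated by these elements and $G^p[G,G]$.

\begin{theorem}\label{thm:formula}
We have $\tau(\T)=p^{1-d}$.
\end{theorem}

\begin{proof}
For $D\leq G$, identify $H^2(D,\ZZ\nu)$ with $\Hom(D,\QQ/\ZZ)$, and let $Z_D$ be the kernel of its map to $H^2(D,\La)$. Let $\mathcal X$ be the group of characters of $G$ whose restriction to each decomposition group $D$ lies in $Z_D$. Since $\Sh^2(\La_1)=0$, the sequence (\ref{eq:ses}) gives an exact sequence
\[0\to H^1(G,\La)\to H^1(G,\La_1)\to\mathcal X\to\Sh^2(\La)\to0.\]
Thus $\tau(\T)=p/|\mathcal X|$, as in \cite[Theorem 1.1(3)]{LOYY}. It suffices to show that $Z_D$ is spanned by the characters $t_O/p$. Indeed, $Z_D$ is then dual to $D/D^\circ$, and $\mathcal X$ is dual to $G/W$.

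We have $H^2(D,\La)=H^1(D,\La\otimes\QQ/\ZZ)$. Hence $\chi\in Z_D$ if and only if there is a function $u:X\to\QQ/\ZZ$ such that, for all $g\in D$, the function $gu-u$ is $N$-invariant and
\[\chi(g)=\sum_{x\in X/N}(gu-u)(x).\]
For such $u$, the function $c(x)=u(\iota x)-u(x)$ is $D$-invariant. We compute the contribution of an orbit $O$ to the sum.

If $D$ is transitive on $O$, then $c$ is a constant killed by $p$ on $O$, and $u-ca$ is $N$-invariant on $O$. The contribution is $-c\,t_O(g)$. Otherwise $O$ is a union of $p$ orbits of $D$, each meeting every $N$-orbit of $O$ once. Summing over one of them shows that the contribution is $0$. So $\chi$ lies in the span of the $t_O/p$. Conversely, taking $u=-a/p$ on $O$ and $u=0$ elsewhere gives $\chi=t_O/p$.
\end{proof}

\begin{corollary}\label{cor:galois}
Proposition \ref{prop:main} holds.
\end{corollary}

\begin{proof}
Here $X=G$, and $g$ is positive if and only if $\iota\notin\langle g\rangle$. If $\iota\notin D$, then $D$ consists of positive elements and $D^\circ=D$.

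Suppose that $\iota\in D$. By the proof of Lemma \ref{lem:cyclic}, $t_O(g)=0$ if $\iota\notin\langle g\rangle$. Otherwise $t_O(g)$ is a sum of $[D:\langle g\rangle]$ equal nonzero terms. Hence $t_O\neq0$ exactly when the $p$-Sylow subgroups of $D$ are cyclic, as in \cite[\S4]{Rud}. In that case $D^\circ=D^p[D,D]$, and otherwise $D^\circ=D$.
\end{proof}

\begin{example}
Let $K$ be a CM-field such that $K^\sharp/\QQ$ has cyclic decomposition groups. The stabilizers of CM-types correspond to the reflex fields. So $2/\tau(\T)$ is the degree of the largest multiquadratic field contained in every reflex field of $K$.
\end{example}

\begin{rem}
In the Galois case, suppose that $G=N\times H$ with $p$ dividing $|H|$. Then $W$ contains $H$, and it contains $\iota h$ for $h\in H$ of order $p$. So $\tau(\T)=p$, whatever the decomposition groups are. Taking $G=\ZZ/2\times A_4$ shows that the third item of \cite[Theorem 1.2]{Rud}, as stated in the September 2020 version, needs a further hypothesis.
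\end{rem}

\section{The denominator in the Galois case}

Throughout this section we are in the Galois case. Since $G_p$ maps onto $G/W$, we can fix $g_1,\dots,g_d\in G_p$ whose images form a basis of $G/W$. Every $g\in G_p\setminus W$ satisfies $\iota\in\langle g\rangle$.

\subsection{The depth bound}

If all these elements $g$ had the same order, the following bound would be an instance of the Chevalley--Warning theorem. In general we test all the powers of $g$ at once, and arrange for the extra degree to cancel.

\begin{theorem}\label{thm:depth}
If $\iota$ has depth $m$, then $d\leq m$.
\end{theorem}

\begin{proof}
Choose a linear form $\xi$ on $\FF_p[G_p]$ with $\xi(1)=0$, $\xi(\iota)=1$ and $\xi(I^{m+1})=0$. Since $(\iota-1)^2\in I^{m+1}$, we have $\xi(\iota^j)=j$.

Identify $\FF_p$ with $\{0,\dots,p-1\}$ in exponents. Call a map $\Gamma:\FF_p^u\to G_p$ a \emph{word map} if
\[\Gamma(b)=h_1^{b_{i_1}}\cdots h_r^{b_{i_r}}\]
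for some $h_j\in G_p$ and indices $i_j$. Here $u$ and $r$ are arbitrary, and indices may repeat. Pointwise powers of word maps are word maps. The \emph{degree} of a function $\FF_p^u\to\FF_p$ is that of the reduced polynomial representing it. From the expansion $h^{b}=\sum_{j<p}\binom bj(h-1)^j$ we see that $\deg(\xi\circ\Gamma)\leq m$ for every word map $\Gamma$.

For $g\in G_p$, define
\[\theta(g)=\prod_{j\geq0}\bigl(1-\xi(g^{p^j})^{p-1}\bigr).\]
The factors with $p^j\geq|G_p|$ equal $1$. We have $\theta(1)=1$, $\theta(g)=0$ for $g\notin W$, and
\begin{equation}\label{eq:recursion}
\theta(g)=\bigl(1-\xi(g)^{p-1}\bigr)\,\theta(g^p).
\end{equation}
As $\Gamma$ runs over all word maps, the functions $b\mapsto\theta(\Gamma(b)^p)$ have bounded degree. They are nonzero, since $\Gamma(0)=1$. Choose $\Gamma$ for which this degree takes its maximal value $\Delta$, and consider the word map
\[\Gamma'(a,b)=g_1^{a_1}\cdots g_d^{a_d}\,\Gamma(b)^p.\]
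As $\Gamma(b)^p\in W$, we have $\Gamma'(a,b)\notin W$ for $a\neq0$. Therefore
\[\theta(\Gamma'(a,b))=\prod_{i=1}^d(1-a_i^{p-1})\cdot\theta(\Gamma(b)^p),\]
which has degree exactly $(p-1)d+\Delta$. By (\ref{eq:recursion}) and the maximality of $\Delta$, the same function has degree at most $(p-1)m+\Delta$.
\end{proof}

\subsection{Groups attaining the bound}

\begin{theorem}\label{thm:division}
Let $m$ be a power of $p$, and let $1\leq e\leq m$. Over any $k$ there is an example in the Galois case in which $G$ is a $p$-group of order at most $p^{m^2-m+1}$, the element $\iota$ has depth $m$, and $d=e$. All elements of $G\setminus W$ have order $pm$. For $k=\QQ$ and $p=2$, the field $K$ can be taken to be CM.
\end{theorem}

\begin{proof}
Let $F=\FF_{p^m}$, and let $A=F[\Pi]/(\Pi^{m+1})$ be the twisted polynomial ring with $\Pi x=x^p\Pi$. The group $E=1+\Pi A$ has order $p^{m^2}$, and $1+F\Pi^m$ is central in it. For $g=1+x\Pi+\cdots\in E$ we have
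\begin{equation}\label{eq:norm}
g^m=1+(g-1)^m=1+N_{F/\FF_p}(x)\,\Pi^m.
\end{equation}
Write $F=\FF_p\oplus Z$ as a vector space. Let $\overline E=E/(1+Z\Pi^m)$, a group of order $p^{m^2-m+1}$, and let $\iota$ be the class of $1+\Pi^m$. The rule $g\mapsto x$ defines a homomorphism $\overline E\to F$.

Choose $\FF_p$-independent elements $x_1,\dots,x_e\in F$, and let $G\leq\overline E$ be generated by the $1+x_i\Pi$. The kernel of $G\to F$ is $G^p[G,G]$, of index $p^e$. By (\ref{eq:norm}), every $g\in G$ outside this kernel has $g^m\in\langle\iota\rangle\setminus\{1\}$. So $\iota\in G$, and the kernel contains all positive elements. Lemma \ref{lem:realize}, applied to $X=G$, gives fields with $W=G^p[G,G]$ and $d=e$.

Since $\iota$ is a power of some $g^m$, its depth is at least $m$. Projecting the coefficient of $\Pi^m$ to $\FF_p$ along $Z$ gives a well-defined function on $\overline E$. Its linear extension to $\FF_p[G]$ kills $I^{m+1}$ but not $\iota-1$. So the depth is $m$.
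\end{proof}

\begin{corollary}\label{cor:range}
The second item of Theorem \ref{thm:A} holds.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:formula} no other values occur. For $d=0$, take $G=(\ZZ/p)^2$. For $d\geq1$, apply Theorem \ref{thm:division} with the least power $m\geq d$ of $p$, so that $m<pd$.
\end{proof}

\begin{example}
For $p=m=e=2$ we get the quaternion group and $\tau(\T)=1/2$. For $p=2$ and $m=e=4$ we get a Galois CM-field of degree at most $2^{13}$ with $\tau(\T)=1/8$.
\end{example}

\subsection{Bounds for the degree}

Write $|G_p|=p^\ell$.

\begin{proposition}\label{prop:linear}
We have $\ell\geq2d-1$.
\end{proposition}

\begin{proof}
An abelian subgroup of $G_p$ containing $\iota$ has a character that is nontrivial on $\iota$. The kernel consists of positive elements, so the subgroup has cyclic image in $G/W$. For $d\geq1$ it follows that the centralizer of $g_1$ in $G_p$ has image of order $p$. Hence $g_1$ has at least $p^{d-1}$ conjugates in $G_p$, and $|[G_p,G_p]|\geq p^{d-1}$. Moreover $[G_p,G_p]$ has index at least $p^d$.
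\end{proof}

\begin{proposition}\label{prop:quadratic}
Suppose that $\iota$ has depth $m$ and that all elements of $G_p\setminus W$ have order $pm$. Then $d^2\leq 2\ell\,p^{\,3+\sqrt{2\log_p\ell}}$.
\end{proposition}

\begin{proof}
We may assume $d\geq1$. Let $L$ be the graded restricted Lie algebra of the Zassenhaus filtration of $G_p$. It has dimension $\ell$, and its $p$-map is induced by $p$-th powers \cite[Chapter 12]{DDMS}. Let $V\subset L_1$ be spanned by the images of $g_1,\dots,g_d$. For nonzero $x\in V$, the element $x^{[m]}$ is a nonzero multiple of the image of $\iota$ in $L_m$. Fix a linear form $\xi$ on $L$ that does not vanish on that image.

For $U\subset V$, let $L(U)$ be the restricted subalgebra generated by $U$. Choose $U\neq0$ maximizing $(\dim U)^2/\dim L(U)$. Put $u=\dim U$, $\lambda=\dim L(U)$ and $\beta=2\lambda/u$. Then $d^2/\ell\leq u^2/\lambda$. If $U'\subset U$ has codimension $c$, then
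\begin{equation}\label{eq:extremal}
\dim L(U')\geq\lambda(1-c/u)^2\geq\lambda-\beta c.
\end{equation}

Fix $x\in U$. Let $b(s)$ and $c(s)$ be the ranks of $(\ad x)^s$ on $L(U)$ and on $U$. Let $s$ be a power of $p$. The kernel of $(\ad x)^s=\ad x^{[s]}$ is a restricted subalgebra, so (\ref{eq:extremal}) gives $b(s)\leq\beta c(s)$.

On the other hand, $c(i)\leq b(i)-b(i+1)$ for all $i$, because $(\ad x)^iU$ lies in degree $i+1$ while $(\ad x)^{i+1}L(U)$ lies in higher degrees. The differences $b(i)-b(i+1)$ are non-increasing in $i$. Summing them over $s\leq i<ps$ gives $b(s)\geq s\,c(ps)$. Hence
\[b(ps)\leq(\beta/s)\,b(s).\]
Let $s_0$ be the least power of $p$ with $s_0\geq\beta$. Then $b(p^js_0)\leq\lambda p^{-j(j-1)/2}$, which is less than $1$ for $j=\lfloor\sqrt{2\log_p\ell}\rfloor+2$. Put $S=p^js_0$ for this $j$. We have shown that $x^{[S]}$ is central in $L(U)$ for every $x\in U$.

The $p$-map is $\FF_p$-linear on the centre. So if $S<m$, there is a linear form $\xi'$ with $\xi(x^{[m]})=\xi'(x^{[S]})$ on $U$. In every case $x\mapsto\xi(x^{[m]})$ is given on $U$ by a homogeneous polynomial of degree at most $S$, and it has no nontrivial zero. The Chevalley--Warning theorem gives $u\leq S<p^{j+1}\beta$. Thus $d^2/\ell\leq u^2/\lambda<2p^{j+1}$.
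\end{proof}

\section{Extension to non-Galois fields}

Theorem \ref{thm:formula} gives the trivial bound $d\leq\dim\Hom(G,\FF_p)$. We show that it loses nothing asymptotically.

\subsection{Fields with very small Tamagawa number}

\begin{theorem}\label{thm:construction}
Let $r$ be large in terms of $p$, and let $0\leq e\leq w(r)-r^2$. Over any $k$ there is an example with $K^+/k$ Galois of group $(\ZZ/p)^r$ and $d=e$. For $k=\QQ$ and $p=2$, the field $K$ can be taken to be CM.
\end{theorem}

\begin{proof}
For $e=0$, take the Galois case with $G=(\ZZ/p)^{r+1}$. Assume that $e\geq1$.

Let $V=\FF_p^r$, with basis $\epsilon_1,\dots,\epsilon_r$. Write functions on $V$ as reduced polynomials in $x_1,\dots,x_r$. Put $j=\lfloor(p-1)r/2\rfloor$, so that there are $w(r)$ reduced monomials of degree $j$. Choose reduced monomials $\mu_1,\dots,\mu_r$ of degree $j+1$ such that
\begin{equation}\label{eq:monomials}
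x_i^{p-1}\mid\mu_i,\qquad \mu_i/x_i^{p-1}\nmid\mu_{i'}\quad(i\neq i').
\end{equation}
They can be chosen one at a time. There are exponentially many candidates for $\mu_i$, and at most $r^{2p-2}$ of them share a divisor of degree $j+2-p$ with a given earlier choice.

At least $w(r)-r^2$ reduced monomials of degree $j$ divide no $\mu_i$. Put $s=\min(e,r)$, and let $\mathcal M$ be a set of $e-s$ such monomials.

Let $X=V\times\FF_p$. For $v\in V$ and $f:V\to\FF_p$, let $(v,f)$ act on $X$ by $(x,t)\mapsto(x+v,t+f(x))$. Put $\iota=(0,1)$. The pairs with
\[\deg\Bigl(f-\sum_{i\leq s}v_i\mu_i\Bigr)\leq j\]
form a $p$-group $\mathcal G$ with $\iota$ in its centre. Let $\pi:\mathcal G\to\FF_p^e$ record $v_1,\dots,v_s$ and the coefficients in $f$ of the monomials of $\mathcal M$. Translating $f$ does not change these coefficients, so $\pi$ is a homomorphism.

We claim that $\pi$ kills the positive elements. Types are the graphs of functions $h:V\to\FF_p$. The pair $(v,f)$ stabilizes the graph of $h$ if and only if $f=\partial_vh$, where $\partial_vh(x)=h(x+v)-h(x)$. In that case $\partial_v^{p-1}f=\partial_v^ph=0$. The part of degree $j+2-p$ of $\partial_v^{p-1}f$ is
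\[\Bigl(\sum_l v_l\frac{\partial}{\partial x_l}\Bigr)^{p-1}\sum_{i\leq s}v_i\mu_i.\]
By (\ref{eq:monomials}), for $i\leq s$ its coefficient at $\mu_i/x_i^{p-1}$ is $(p-1)!\,v_i^p=-v_i$. So $v_1=\dots=v_s=0$. If $s<r$, then $\mathcal M$ is empty and the claim follows. If $s=r$, then $v=0$, and hence $f=\partial_0h=0$.

Now let $G\leq\mathcal G$ be generated by the elements
\[(\epsilon_i,\mu_i)\ \ (i\leq s),\qquad(0,\mu)\ \ (\mu\in\mathcal M),\qquad(\epsilon_i,0)\ \ (i>s).\]
It maps onto $V$. The space $\{f:(0,f)\in G\}$ is therefore stable under translations. It is nonzero, because $(\epsilon_1,\mu_1)^p=(0,\partial_{\epsilon_1}^{p-1}\mu_1)\neq1$. So it contains a nonzero invariant function, that is, a constant. Thus $\iota\in G$, and $G$ is transitive on $X$.

Apply Lemma \ref{lem:realize}. The field $K^+$ corresponds to the kernel of $G\to V$. The map $\pi$ sends $G$ onto $\FF_p^e$ and kills $W$, so $d\geq e$. The generators $(\epsilon_i,0)$ are positive, and there are $e$ other generators, so $d\leq e$.
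\end{proof}

\subsection{Abelian quotients of $p$-groups}

Let $f(h)$ be the maximum of $\log_p|B:[B,P]|$, taken over transitive $p$-groups $P$ of degree $p^h$ and normal subgroups $B$ of $P$. Suppose that a $p$-group $R$ of permutations has orbits of sizes $p^{h_1},p^{h_2},\dots$. Filtering $R$ by the pointwise stabilizers of the first few orbits gives
\begin{equation}\label{eq:orbits}
\log_p|R^{\mathrm{ab}}|\leq\sum_if(h_i).
\end{equation}

\begin{lemma}\label{lem:pgroups}
We have $f(h)\leq(\kappa_p+o(1))\,p^{h-1}/\sqrt h$ as $h\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: a family of subgroups.} Choose blocks $\Omega_0\supset\dots\supset\Omega_h$ for $P$ with $|\Omega_i|=p^{h-i}$. Let $P_i$ be the transitive group induced on $\Omega_i$ by its stabilizer. The group $P_{i-1}$ permutes the $p$ translates of $\Omega_i$ cyclically. Write them as $\Delta_l=\sigma^l\Omega_i$, with $\sigma\in P_{i-1}$.

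For $A$ normal in $P_{i-1}$, let $A_+$ be the subgroup stabilizing every $\Delta_l$. For $0\leq j<p$, let $A^{(j)}$ be the group induced on $\Delta_0=\Omega_i$ by the elements of $A_+$ that act trivially on $\Delta_1,\dots,\Delta_j$. It is normal in $P_i$ and increases with $A$. Conjugation by powers of $\sigma$ shows that $|A_+|=\prod_j|A^{(j)}|$. For $A$ and $A'$ normal in $P_{i-1}$, we have
\[[A^{(j)},A'^{(0)}]\leq[A,A']^{(j)},\qquad A^{(j+1)}\leq[A,P_{i-1}]^{(j)}.\]
The first inclusion is clear. For the second, let $b\in A_+$ be trivial on $\Delta_1,\dots,\Delta_{j+1}$. Then $b\sigma^{-1}b^{-1}\sigma$ is trivial on $\Delta_1,\dots,\Delta_j$ and agrees with $b$ on $\Delta_0$.

Put $C=[B,P]$. Iterating the construction defines normal subgroups $C^\omega\leq B^\omega$ of $P_s$ for $\omega\in\{0,\dots,p-1\}^s$. Since $P_{i-1}^{(0)}=P_i$, the first inclusion gives $[B^\omega,P_s]\leq C^\omega$. With the product order on the indices, the two inclusions then give
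\begin{align}
B^{\omega'}&\leq C^\omega&&\text{if }\omega<\omega',\label{eq:mono}\\
[B^\omega,B^{\omega'}]&\leq C^{\omega+\omega'}&&\text{if $\omega$ and $\omega'$ have disjoint supports.}\label{eq:comm}
\end{align}

\emph{Step 2: a first bound.} By \cite{BTK}, the set $\{0,\dots,p-1\}^i$ is a disjoint union of $w(i)$ chains. Put $e(\omega)=\log_p|B^\omega:C^\omega|$. For $\omega$ of length $i$, we have $e(\omega)=\sum_je(\omega j)$, unless $B^\omega$ moves the block $\Omega_{i+1}$ and $C^\omega$ does not, in which case we must add $1$. By (\ref{eq:mono}) the exceptional $\omega$ form an antichain. Therefore
\begin{equation}\label{eq:sum}
\log_p|B:C|\leq\sum_{i<s}w(i)+\sum_{\omega\in\{0,\dots,p-1\}^s}e(\omega).
\end{equation}
Take $s=h$, and use $w(i)\leq p^{i-1}$ for $i\geq1$. This gives $f(h)\leq p^{h-1}$. By (\ref{eq:orbits}), every $p$-group $R$ of degree $p^t$ satisfies $\log_p|R^{\mathrm{ab}}|\leq p^{t-1}$, a bound due to Kov\'acs and Praeger \cite{KP}.

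\emph{Step 3: the constant.} Fix $t\geq1$, put $s=h-t$, and let $h\to\infty$. Note that $\log_p|P_s|\leq p^t$. Call $\omega$ \emph{typical} if its coordinate sum is within $s^{2/3}$ of $(p-1)s/2$ and at least $s/(2p)$ of its coordinates equal $p-1$. By Hoeffding's inequality, the other $\omega$ contribute $o(w(s))$ to (\ref{eq:sum}).

Fix a partition into $w(s)$ chains, and let $\pi$ be a uniformly random permutation of the coordinates. Consider a chain whose smallest and largest typical elements are $\alpha$ and $\alpha'$. By (\ref{eq:mono}), the sum of $e(\pi\omega)$ over its typical elements is at most
\[\log_p|B^{\pi\alpha}:C^{\pi\alpha'}|\leq p^t.\]
We claim that this quotient is abelian with probability $1-o(1)$, uniformly in the chain. When it is abelian, Step 2 bounds the sum by $p^{t-1}$.

Let $J$ be a set of $\lceil2s^{2/3}\rceil$ coordinates containing those where $\alpha$ and $\alpha'$ differ. Choose sets $J_1,\dots,J_q$ of the same size, disjoint from each other and from $J$, on which $\alpha$ equals $p-1$. We can take $q$ of order $s^{1/3}$. Put $R_i=J_1\cup\dots\cup J_i$. For a set $R$ of coordinates, let $B(R)=B^\omega$, where $\omega$ is $p-1$ on $\pi R$ and $0$ elsewhere.

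The sequence $B(R_0)\geq\dots\geq B(R_q)$ has at most $p^t$ strict inclusions. So for some $i<q$, we have $B(R_{i+1})=B(R_i)$ with probability at least $1-p^t/q$. The pairs $(\pi R_i,\pi J)$ and $(\pi R_i,\pi J_{i+1})$ have the same distribution. With the same probability, therefore,
\[B(R_i\cup J)=B(R_i)\geq B^{\pi\alpha}.\]
Write $\alpha'=\omega+\omega'$, with $\omega$ supported on $R_i\cup J$ and $\omega'$ on its complement. In the event above, $B^{\pi\omega}\geq B^{\pi\alpha}$. Also $B^{\pi\omega'}\geq B^{\pi\alpha}$, since $\omega'\leq\alpha$. By (\ref{eq:comm}), $C^{\pi\alpha'}$ contains $[B^{\pi\alpha},B^{\pi\alpha}]$. This proves the claim.

Take expectations in (\ref{eq:sum}), and use $\sum_{i<s}w(i)\leq(1+o(1))w(s)$. We get
\[f(h)\leq(p^{t-1}+1+o(1))\,w(h-t)=(1+p^{1-t}+o(1))\,\kappa_p\,p^{h-1}/\sqrt h.\]
Since $t$ is arbitrary, the lemma follows.
\end{proof}

\subsection{General degrees}

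The case distinction below, according to the prime powers dividing the degree, is modelled on \cite{Tra}.

\begin{proposition}\label{prop:transitive}
If $G$ is a transitive group of degree $pn$, then
\[\dim\Hom(G,\FF_p)\leq(\kappa_p+o(1))\,n/\sqrt{\log_pn}.\]
\end{proposition}

\begin{proof}
Let $Q$ be the largest prime power dividing $n$ that is prime to $p$, with $Q=1$ if there is none.

\emph{Case 1: $Q\leq(\log n)^{2/3}$.} The prime-to-$p$ part of $n$ divides $Q!$, so its logarithm is $o(\log n)$. Each orbit of a $p$-Sylow subgroup $G_p$ has size at least the $p$-part of $pn$, which is $n^{1-o(1)}$. Since $G_p$ maps onto $G/G^p[G,G]$, the bound follows from (\ref{eq:orbits}) and Lemma \ref{lem:pgroups}.

\emph{Case 2: $Q>(\log n)^{2/3}$.} Let $Q$ be a power of the prime $q$, and let $S$ be a $q$-Sylow subgroup of $G$. Its orbits have size at least $Q$. We have $S\leq G^p[G,G]$, so by the Frattini argument a $p$-Sylow subgroup $R$ of $N_G(S)$ maps onto $G/G^p[G,G]$. It suffices to bound $|R|$.

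The group $R$ permutes the orbits of $S$. If there are $u$ of them, it does so through a group of order at most $p^u$. The kernel induces on each orbit $O$ a $p$-group $H$ normalizing a transitive $q$-group. By Glauberman's lemma \cite[Lemma 3.24]{Isa}, the fixed points in $O$ of any subgroup of $H$ form a single orbit of its centralizer in that $q$-group. So their number is a power of $q$.

Passing from a nontrivial subgroup of $H$ to the stabilizer of a point that it moves therefore at least doubles the number of fixed points. It divides the order by at most $|O|$. Hence $|H|\leq|O|^{\log_2|O|}$, and
\[\log_p|R|\leq\sum_O\bigl(1+(\log_2|O|)^2\bigr)\ll_p\frac{n(\log Q)^2}{Q}=o\Bigl(\frac n{\sqrt{\log n}}\Bigr).\qedhere\]
\end{proof}

The group $G=\Gal(K^\sharp/k)$ is transitive on the $pn$ points of $X$. So Theorem \ref{thm:formula} and Proposition \ref{prop:transitive} give the first item of Theorem \ref{thm:B}, and Theorem \ref{thm:construction} gives the second.

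\end{document}
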